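\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}

\newcommand{\tr}{{\mathrm{Tr}}}
\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\PG}{{\mathrm{PG}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\bc}{{\mathbf{c}}}

\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\hfill$\square$\end{trivlist}}

\begin{document}

\title{A Counting Proof for the Subfield Codes\\ of Ovoid Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The elliptic quadrics and the Tits ovoids in $\PG(3,\gf(p^m))$ give rise to six-weight subfield codes
over $\gf(p)$. Ding and Heng found the weight distributions of these codes, and the parameters of their
duals, through three separate calculations with character sums. The purpose of this paper is to prove
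their theorem in full by a short count. The proof uses only the basic properties of the trace and the
norm, a Vandermonde determinant and the sphere-packing bound. It needs no characters, no classification of
quadratic forms and no theorem on ovoids. As supplements, the theorem is extended to every suitably
normalized ovoid, and the companion results on quadrics that are not ovoids are recovered without
Gauss sums.
\end{abstract}

\section{Introduction}

Throughout, $p$ is a prime and $q=p^m$ with $m>1$. We write $[n,k,d]$ for the length, dimension and
minimum distance of a linear code. Its \emph{weight enumerator} is $\sum_i A_iz^i$, where $A_i$ counts
the codewords of weight $i$. The code is \emph{distance-optimal} when no linear code of the same length and
dimension over the same field has a larger minimum distance.

For a function $f:\gf(q)^2\to\gf(q)$, let $G_f$ be the $4\times(q^2+1)$ matrix with columns
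\begin{equation}\label{eqn-columns}
(x,\,y,\,f(x,y),\,1)^T,\quad (x,y)\in\gf(q)^2,\qquad\mbox{and}\qquad (0,0,1,0)^T,
\end{equation}
and let $\C_f$ be the code over $\gf(q)$ spanned by its rows. If no three columns are linearly dependent,
then the columns form an \emph{ovoid} in $\PG(3,\gf(q))$, and $\C_f$ is an \emph{ovoid code}.
The \emph{elliptic quadric} comes from
\begin{equation}\label{eqn-quadric}
f(x,y)=x^2+xy+ay^2,
\end{equation}
with $x^2+x+a$ irreducible over $\gf(q)$. For $q=2^{2e+1}$ and $e\geq1$, the \emph{Tits ovoid}
\cite{Tits} comes from
\begin{equation}\label{eqn-tits}
f(x,y)=x^{\sigma}+xy+y^{\sigma+2},\qquad \sigma=2^{e+1}.
\end{equation}

Ding and Heng proved that in both cases the subfield code $\C_f^{(p)}$ has parameters
$$[\,p^{2m}+1,\ 3m+1,\ p^{2m-1}(p-1)-p^{m-1}\,],$$
determined its weight distribution, and showed that its dual has minimum distance $4$
\cite[Ths.~IV.1, IV.6 and V.1]{DH}. For each of the two binary families they square an exponential sum.
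For odd $p$ they evaluate two nested Weil sums, insert the value of the quadratic Gauss sum, settle a sign
with two further lemmas, and then sort the codewords into cases.

Our objective is a simpler proof of these three results, which we state together as
Theorem~\ref{th-main}. The codewords are handled $p$ at a time, by letting the constant term vary. Their
weights are then given by the number of times that a single function takes each of its values. One
substitution shows that, unless this function is linear, one value occurs $q$ times less often than all
the others (Lemma~\ref{lem-key}). We never have to find out which value it is, so there is no sign to
compute, and the weight enumerator comes out as a sum of two terms, the second of them a product.

The whole proof consists of Lemma~\ref{lem-trace}, Lemma~\ref{lem-key} and the argument in
Section~\ref{sec-main}. It does not even use the fact that (\ref{eqn-quadric}) and (\ref{eqn-tits})
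define ovoids. Section~\ref{sec-related} contains two supplements on which the main theorem does not depend.

\section{Subfield codes and their trace representation}

\subsection{Definition and notation}

Let $\tr$ be the trace from $\gf(q)$ to $\gf(p)$, and put
$$r=q/p .$$
The trace takes each value $r$ times, and $\tr(t^p)=\tr(t)$. Every $\gf(p)$-linear map
$\gf(q)\to\gf(p)$ has the form $t\mapsto\tr(ut)$ for a unique $u\in\gf(q)$ \cite[Ch.~2]{LN}.

Let $\pi_1,\ldots,\pi_m:\gf(q)\to\gf(p)$ be the coordinate maps of a basis of $\gf(q)$ over $\gf(p)$.
The \emph{subfield code} $\C_f^{(p)}$ is the $\gf(p)$-span of the $4m$ vectors obtained by applying some
$\pi_j$ to all entries of a row of $G_f$. For $u,v,w\in\gf(q)$, we always write
$$g(x,y)=ux+vy+wf(x,y).$$

\begin{lemma}\label{lem-trace}
The code $\C_f^{(p)}$ consists of the words
$$\bc(u,v,w,h)=\Big(\big(\tr(g(x,y))+h\big)_{(x,y)\in\gf(q)^2},\ \tr(w)\Big),
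\qquad u,v,w\in\gf(q),\ h\in\gf(p).$$
Its dual consists of the linear relations among the columns of $G_f$ with coefficients in $\gf(p)$.
\end{lemma}

\begin{proof}
The $\pi_j$ span all $\gf(p)$-linear maps $\gf(q)\to\gf(p)$, which gives the first statement. The second
holds because an element of $\gf(q)$ is zero exactly when every $\pi_j$ vanishes on it.
\end{proof}

We call the weight of the first $q^2$ entries of a codeword its \emph{affine weight}.

\subsection{Earlier work and remarks}

Lemma~\ref{lem-trace} is known. Its first part is the trace representation used in \cite{DH}, and its
second part is an instance of Delsarte's theorem \cite{Dels}.

The two substitutions in Lemma~\ref{lem-key} are classical as well. For $p=2$ we fix one variable so that
the function becomes affine in the other. This is the idea of the Maiorana--McFarland construction
\cite{McF,Dillon}. For odd $p$ we complete the square and view (\ref{eqn-quadric}) as the norm of
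$\gf(q^2)$, which is the function behind the Kasami codes (see \cite{SKS} for a treatment of those codes by
concatenation). Functions with one exceptional fibre, the norm among them, are studied by K\"olsch and
Polujan \cite{KP} under the name \emph{almost balanced}.

The fibre sizes $1$ and $q+1$ of a norm plus a linear form, which we meet in the odd case, appear in the
work of Vega and Hern\'andez \cite{VH} on three-weight cyclic codes and in that of Xu \emph{et al.}
\cite{Xu} on other subfield codes. Both papers derive them from character sums. Subfield codes of such
cyclic codes are the subject of \cite{HV}. Zheng \emph{et al.} \cite{Zheng} treat the analogous codes of
quadratic planar functions. They also complete the square, but over $\gf(p)$, and then need the type of the
resulting quadratic form. Our contribution is the observation that, for ovoid codes, the two substitutions
already give the whole weight distribution. We know of no earlier proof of Theorem~\ref{th-main} along
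these lines.

\section{An auxiliary result}

We consider functions $f$ of two kinds.
\begin{itemize}
\item[(A)] $p=2$ and $f(x,y)=x^{\sigma}+xy+\phi(y)$, where $\sigma$ is any power of $2$ and
$\phi:\gf(q)\to\gf(q)$ is any function.
\item[(B)] $p>2$ and $f(x,y)=x^2+xy+ay^2$, where $x^2+x+a$ is irreducible over $\gf(q)$.
\end{itemize}
Case (A) contains (\ref{eqn-tits}). It also contains (\ref{eqn-quadric}) for even $q$ and every $a$.

\begin{lemma}\label{lem-key}
Let $f$ be as in (A) or (B), and let $w\neq0$. Then $\tr(g)$ takes one value of $\gf(p)$ exactly
$(q+1)r-q$ times, and every other value exactly $(q+1)r$ times.
\end{lemma}

\begin{proof}
(A) Write $w=\omega^{\sigma}$ with $\omega\in\gf(q)$. Then $\tr(wx^{\sigma})=\tr(\omega x)$, so
$$\tr(g(x,y))=\tr\big((u+\omega+wy)x\big)+\tr\big(vy+w\phi(y)\big).$$
As a function of $x$, this is constant for $y=(u+\omega)/w$, and it takes both values $r$ times for every
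other $y$. The two values therefore occur $(q-1)r$ and $(q-1)r+q$ times. Since $q=2r$, these are the stated
numbers.

(B) Let $\theta\in\gf(q^2)$ be a root of $x^2+x+a$. The other root is $\theta^q$, so
$f(x,y)=(x-\theta y)^{q+1}$, and $x-\theta y$ runs once through $\gf(q^2)$. As $\gf(q^2)^*$ is cyclic
of order $(q+1)(q-1)$, the function $f$ takes the value $0$ once and every other value of $\gf(q)$
exactly $q+1$ times.

Since $4a\neq1$, we can solve $2s+t=u/w$ and $s+2at=v/w$ for $s,t\in\gf(q)$. Then
\begin{equation}\label{eqn-square}
g(x,y)=wf(x+s,\,y+t)-wf(s,t).
\end{equation}
Hence $g$ also takes one value once and every other value $q+1$ times. Each of the $p$ fibres of $\tr$ has
$r$ elements, and exactly one fibre contains the exceptional value. The lemma follows.
\end{proof}

\section{The subfield codes of the elliptic quadric codes and the Tits ovoid codes}\label{sec-main}

We can now treat both families, in all characteristics, at once.

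\begin{theorem}\label{th-main}
Let $f$ be as in (A) or (B). In particular, $\C_f$ may be the elliptic quadric code or the Tits ovoid
code. Then $\C_f^{(p)}$ is a $[p^{2m}+1,\,3m+1,\,p^{2m-1}(p-1)-p^{m-1}]$ code with exactly six nonzero
weights, distributed as in Table~\ref{tab-main}. The dual code is a distance-optimal
$[p^{2m}+1,\,p^{2m}-3m,\,4]$ code.
\end{theorem}

\begin{table}[ht]
\begin{center}
\caption{Weights and multiplicities of $\C_f^{(p)}$}\label{tab-main}
\begin{tabular}{cc}\hline
Weight & Multiplicity\\ \hline
$0$ & $1$\\
$p^{2m-1}(p-1)-p^{m-1}$ & $p^{2m}(p^{m-1}-1)(p-1)$\\
$p^{2m-1}(p-1)-p^{m-1}+1$ & $p^{3m-1}(p-1)^2$\\
$p^{2m-1}(p-1)$ & $p(p^{2m}-1)$\\
$(p^{2m-1}+p^{m-1})(p-1)$ & $p^{2m}(p^{m-1}-1)$\\
$(p^{2m-1}+p^{m-1})(p-1)+1$ & $p^{3m-1}(p-1)$\\
$p^{2m}$ & $p-1$\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{proof}
\emph{The weights.} Put $b=q^2-qr$. If $w=0$, the last entry of $\bc(u,v,w,h)$ is zero and $\tr(g)$ is
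$\gf(p)$-linear. Unless $u=v=0$, it takes each value $qr$ times. So the words with $w=0$ contribute
$$L(z)=1+(p-1)z^{q^2}+p(q^2-1)z^{b}.$$

Now fix $(u,v,w)$ with $w\neq0$. By Lemma~\ref{lem-key}, the affine weight of $\bc(u,v,w,h)$ is $b-r+q$ for
one $h$, and $b-r$ for the other $p-1$. The last entry $\tr(w)$ is zero for $r-1$ of the nonzero $w$, and
nonzero for the other $q-r$. With $E(z)=r-1+(q-r)z$, the sum of $z^{\mathrm{wt}(\bc(u,v,w,h))}$ over all
$(u,v,w,h)$ is therefore
\begin{equation}\label{eqn-enumerator}
L(z)+q^2E(z)\,(p-1+z^{q})\,z^{b-r}.
\end{equation}
The constant term is $1$, so the $\gf(p)$-linear map $(u,v,w,h)\mapsto\bc(u,v,w,h)$ is injective. Thus the
dimension is $3m+1$, and (\ref{eqn-enumerator}) is the weight enumerator. Expanding it gives
Table~\ref{tab-main}, where the weights are strictly increasing and the multiplicities are positive because
$2\leq r<q$.

\emph{The dual.} Its dimension is $q^2-3m$. Take a nontrivial relation over $\gf(p)$ among the columns
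(\ref{eqn-columns}), and let $\lambda_P$ be the coefficient of the column indexed by $P\in\gf(q)^2$. The
$\lambda_P$ are not all zero, and deleting the third row gives $\sum_P\lambda_P(P,1)=0$. No two of the
vectors $(P,1)$ are proportional, so at least three $\lambda_P$ are nonzero.

Suppose that the relation has weight $3$. Then it omits the last column and involves three collinear points
$P_0+t_iD$, with $D\neq(0,0)$ and distinct $t_1,t_2,t_3\in\gf(q)$. Their coefficients $\lambda_i\neq0$
satisfy
$$\sum_{i=1}^3\lambda_i=\sum_{i=1}^3\lambda_it_i=\sum_{i=1}^3\lambda_if(P_0+t_iD)=0.$$
In case (A) the first sum equals $1$, a contradiction. In case (B), $f(P_0+tD)$ is a quadratic polynomial
in $t$ with leading coefficient $f(D)\neq0$. Hence $\sum_i\lambda_it_i^2=0$ as well, which is impossible
because the Vandermonde determinant of $t_1,t_2,t_3$ is nonzero. So the dual distance is at least $4$.

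Finally, $q\geq4$ gives
$$\binom{q^2+1}{2}(p-1)^2>\frac{q^4(p-1)^2}{2}\geq pq^3=p^{3m+1}.$$
By the sphere-packing bound, no $[q^2+1,\,q^2-3m]$ code over $\gf(p)$ has minimum distance $5$ or more.
\end{proof}

Table~\ref{tab-main} is Table~II of \cite{DH} for odd $p$ and Table~I of \cite{DH} for $p=2$. With
$p=2$ and $m=2e+1$, it is Table~VI of \cite{DH}.

\begin{example}
For $q=8$, both ovoids give a binary $[65,10,28]$ code, and (\ref{eqn-enumerator}) reads
$$1+192z^{28}+256z^{29}+126z^{32}+192z^{36}+256z^{37}+z^{64}.$$
For $q=9$, the elliptic quadric gives a ternary $[82,7,51]$ code, and (\ref{eqn-enumerator}) reads
$$1+324z^{51}+972z^{52}+240z^{54}+162z^{60}+486z^{61}+2z^{81}.$$
\end{example}

\section{The subfield codes of some related codes}\label{sec-related}

The same count applies in two further situations. We keep the notation $b$, $L(z)$ and $E(z)$.

\subsection{The case of an arbitrary ovoid}

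Let $\cO$ be any set of $q^2+1$ points of $\PG(3,\gf(q))$ with no three collinear. In this subsection only,
we use the following classical theorem, valid for $q>2$ (\cite{Barlotti}; see \cite[Ch.~16]{Hirschfeld}).
Every plane meets $\cO$ in $1$ or $q+1$ points, and every point of $\cO$ lies on a plane that contains no
other point of $\cO$.

Choose coordinates in which the plane $X_4=0$ meets $\cO$ only in $Q=(0,0,1,0)$. The other $q^2$ points can
be written as $(x,y,t,1)$. No two of them share the pair $(x,y)$, since they would be collinear with $Q$.
Thus $\cO$ has the form (\ref{eqn-columns}) for some function $f$.

\begin{theorem}\label{th-any}
All conclusions of Theorem~\ref{th-main} hold whenever the columns of $G_f$ form an ovoid.
\end{theorem}

\begin{proof}
Let $w\neq0$ and $c\in\gf(q)$. The plane $uX_1+vX_2+wX_3=cX_4$ misses $Q$, so $g$ takes the value $c$
either once or $q+1$ times. If $j$ values are taken once, then $q^2=q(q+1)-jq$, whence $j=1$. The
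conclusion of Lemma~\ref{lem-key} follows as in case (B). The dual distance is at least $4$ because any
three columns are independent. Nothing else in the proof of Theorem~\ref{th-main} depends on $f$.
\end{proof}

\subsection{The case of a reducible polynomial $x^2+x+a$}

For odd $p$, Ding and Heng also treated the values of $a$ for which (\ref{eqn-quadric}) does not give an
ovoid \cite[Ths.~IV.7 and IV.9]{DH}. Expanding the enumerators below yields their Tables III--V. The dual
distance $3$ was reported in \cite{DH} on the basis of experiments.

\begin{theorem}\label{th-reducible}
Let $p>2$ and $f(x,y)=x^2+xy+ay^2$, where $x^2+x+a$ has a root in $\gf(q)$. Then $\C_f^{(p)}$ has
dimension $3m+1$ and dual distance $3$. Its weight enumerator is
$$\begin{cases}
L(z)+q^2E(z)\,(p-1+z^{-q})\,z^{b+r} & \mbox{for } 4a\neq1,\\
L(z)+pq(q-1)E(z)z^b+qR(z)z^b & \mbox{for } 4a=1,
\end{cases}$$
where
$$R(z)=\begin{cases}
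\displaystyle E(z)\Big(1+\frac{p-1}{2}\big(z^{q\sqrt r}+z^{-q\sqrt r}\big)\Big) & \mbox{for odd } m,\\[3mm]
\displaystyle \frac12\sum_{k=\pm p^{m/2-1}}\big(E(z)+(p-1)k(z-1)\big)\big(z^{(p-1)qk}+(p-1)z^{-qk}\big)
& \mbox{for even } m.
\end{cases}$$
\end{theorem}

\begin{proof}
As in the proof of Theorem~\ref{th-main}, the dual distance is at least $3$ and the words with $w=0$
contribute $L(z)$. There is now a point $D\neq(0,0)$ with $f(D)=0$. The columns indexed by $D$ and $-D$ add
up to twice the column indexed by $(0,0)$, so the dual distance is $3$. From now on let $w\neq0$.

Suppose that $4a\neq1$. Then $f$ is a product of two independent linear forms, so it takes the value $0$
exactly $2q-1$ times and every other value $q-1$ times. By (\ref{eqn-square}), $\tr(g)$ takes one value
$(q-1)r+q$ times and every other value $(q-1)r$ times. The affine weight is thus $b+r-q$ for one $h$ and
$b+r$ for the others, which gives the first formula.

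Suppose that $4a=1$. In the variables $s=x+y/2$ and $y$, we have $g=ws^2+us+(v-u/2)y$. The $pq(q-1)$
triples $(u,v,h)$ with $v\neq u/2$ give affine weight $b$. For the remaining triples, let $\eta$ be the
quadratic character of $\gf(q)$, with $\eta(0)=0$, and put
$$S_c=\sum_{\tr(t)=c}\eta(t),\qquad c\in\gf(p).$$
Since $ws^2=t$ has $1+\eta(wt)$ solutions $s$, the equation $\tr(ws^2)=c$ has $r+\eta(w)S_c$ solutions.
Completing the square, we see that for each of the $q$ pairs $(u,u/2)$ the $p$ choices of $h$ give the affine
weights
\begin{equation}\label{eqn-degenerate}
b-q\,\eta(w)S_c,\qquad c\in\gf(p).
\end{equation}
Clearly $\sum_cS_c=0$, and $S_{\lambda c}=\eta(\lambda)S_c$ for $\lambda\in\gf(p)^*$. Moreover,
$$\sum_cS_c^2=\sum_{\tr(\delta)=0}\ \sum_{t\neq0}\eta(1+\delta/t)=(q-1)-(r-1)=(p-1)r,$$
because $1+\delta/t$ runs through $\gf(q)\setminus\{1\}$ when $\delta\neq0$.
\begin{enumerate}
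\item If $m$ is odd, then $\eta=-1$ on half of $\gf(p)^*$. Hence $S_0=0$, and the other $S_c$ equal
$\sqrt r$ and $-\sqrt r$ equally often.
\item If $m$ is even, then $\eta=1$ on $\gf(p)^*$. Hence $S_c=S_1$ for $c\neq0$, $S_0=-(p-1)S_1$, and
$S_1=\pm p^{m/2-1}$. For $\epsilon=\pm1$, put $k=\epsilon S_1$. By the definition of $S_c$, among the $w$
with $\eta(w)=\epsilon$ there are $(r-1-(p-1)k)/2$ of trace zero and $(p-1)(r+k)/2$ of nonzero trace.
\end{enumerate}
Inserting these values into (\ref{eqn-degenerate}) and accounting for the last entry gives the term
$qR(z)z^b$. Since $b+r-q>0$ and $|S_c|\leq\sqrt{q-r}<b/q$, no word with $w\neq0$ vanishes in either case.
The dimension is therefore $3m+1$.
\end{proof}

\section{Concluding remarks}

The six weights in Table~\ref{tab-main} have a simple origin. Two belong to the affine functions. The other
four record whether $-h$ is the exceptional value of $\tr(g)$, and whether $\tr(w)$ vanishes. This also shows
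why the elliptic quadric and the Tits ovoid give the same distribution.

It was observed in \cite{DH} that the subfield codes of some other ovoid codes have many more weights. By
Theorem~\ref{th-any}, every ovoid code is monomially equivalent to one whose subfield code has the
distribution in Table~\ref{tab-main}. Such differences therefore come from the vectors chosen to represent
the points, and the present paper does not determine the distribution for other choices.

\end{document}
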